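\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}

\title{A Sublinear-Time Spectral Clustering Oracle\\ with an Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit clustering oracles for graphs made of $k$ clusters of comparable size, with inner conductance at least $\varphi$ and outer conductance at most $\varepsilon$. Shen and Peng (NeurIPS 2023) proved that if $\varepsilon/\varphi^2\le 1/\poly(k)$, then preprocessing and membership queries each take $n^{1/2+O(\varepsilon/\varphi^2)}\poly(k\log n/\varphi)$ time. Their proof rests on the spectral dot product oracle of Gluch et al. We give a short proof from scratch, using only Cheeger's inequality, basic linear algebra and Chebyshev's inequality. It estimates a spectral dot product by a fixed integer combination of random walk collision probabilities. The integers are the coefficients of the polynomial $\Pr[\mathrm{Bin}(2t,z)\ge t]$. The same argument needs a smaller conductance gap and improves the dependence of the error on $\varepsilon/\varphi^2$ from a cube root to linear.
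\end{abstract}

\section{Introduction}

Graph clustering asks for a partition of a graph into $k$ parts that are well connected inside and have few edges between them. Computing the whole partition is wasteful when the graph is very large and only a few labels are wanted. A \emph{sublinear-time spectral clustering oracle} first inspects a small part of the graph in a preprocessing phase. It then answers queries \textsc{WhichCluster}$(G,x)$ in sublinear time, and its answers must describe a partition close to the true one.

Suppose the clusters have constant inner conductance and outer conductance at most $\varepsilon$. The first oracles \cite{CPS15,Pen20} compared random walk distributions directly and needed $\varepsilon\ll 1/(\poly(k)\log n)$. Gluch, Kapralov, Lattanzi, Mousavifar and Sohler \cite{GKLMS21} needed only $\varepsilon\ll1/\log k$, but their preprocessing time is exponential in $\poly(k/\varepsilon)$. Shen and Peng \cite{SP23} removed this exponential factor for $\varepsilon\ll1/\poly(k)$.

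Most of the work behind the theorem of Shen and Peng lies in four results that they import from \cite{GKLMS21}. Three are lemmas about cluster centers. The fourth is the spectral dot product oracle, which estimates a Gram matrix of random walk distributions and inverts it on its top $k$ eigenvectors. Its analysis uses spectral perturbation bounds and a bound on leverage scores. In this paper we prove the theorem without any of these results. Our oracle counts collisions between random walks, performs no matrix computation, and stores just $k$ vertices.

\subsection{Basic definitions}

Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices, and $E(S,T)$ is the set of edges between disjoint sets $S$ and $T$.

\begin{defn}[Inner and outer conductance]
For a nonempty set $C\subseteq V$, put
\[
\phi_{\rm out}(C,V)=\frac{|E(C,V\setminus C)|}{d|C|},\qquad
\phi_{\rm in}(C)=\min_{S\subseteq C,\ 0<|S|\le |C|/2}\frac{|E(S,C\setminus S)|}{d|S|},
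\]
with $\phi_{\rm in}(C)=1$ when $|C|=1$.
\end{defn}

\begin{defn}[$(k,\varphi,\varepsilon)$-clustering]
A partition of $V$ into nonempty sets $C_1,\dots,C_k$ is a \emph{$(k,\varphi,\varepsilon)$-clustering} if every part satisfies $\phi_{\rm in}(C_i)\ge\varphi$ and $\phi_{\rm out}(C_i,V)\le\varepsilon$.
\end{defn}

The balance of the cluster sizes is measured by a separate parameter $\gamma$. As in \cite{SP23}, the algorithm is given $n,d,k,\varphi,\varepsilon,\gamma$, and can draw a uniform vertex or read an entry of an adjacency list in constant time. Space is counted in words.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\varphi\in(0,1)$, $\gamma\in(0,1]$, and suppose that
\[
0\le\frac{\varepsilon}{\varphi^2}\le\frac{\gamma^2}{10^5\,k\ln k}.
\]
Let $G$ have a $(k,\varphi,\varepsilon)$-clustering $C_1,\dots,C_k$ with $\frac{\gamma n}{k}\le|C_i|\le\frac{n}{\gamma k}$ for all $i\in[k]$. Then the oracle of Section~\ref{sec:alg} has the following properties.
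\begin{enumerate}
\item The preprocessing phase and each query take $n^{1/2+O(\varepsilon/\varphi^2)}\cdot\poly(\frac{k\log n}{\gamma\varphi})$ time and $n^{1/2+O(\varepsilon/\varphi^2)}\cdot\poly(\frac{k\log n}{\gamma})$ space.
\item Put $U_i=\{x\in V:\textsc{WhichCluster}(G,x)=i\}$. With probability at least $0.95$, some permutation $\pi$ of $[k]$ satisfies
\[
|U_{\pi(i)}\triangle C_i|\le\frac{72k}{\gamma^2}\cdot\frac{\varepsilon}{\varphi^2}\cdot|C_i|\qquad\text{for all }i\in[k].
\]
\end{enumerate}
\end{theorem}

From now on write $\delta=\varepsilon/\varphi^2$. Theorem~\ref{thm:main} contains Theorem~1 of \cite{SP23}, which has the same time, space and success probability. That theorem assumes $\gamma>0.001$ and $\delta\ll\gamma^3/(k^{9/2}\log^3k)$, where the constant used in its proof is $4^{-3}10^{-9}$. This implies our hypothesis. Its error bound is $O(k^{3/2}\delta^{1/3}/\gamma)|C_i|$. Ours implies this bound, because $\delta\le\gamma^2$ gives $\delta^{2/3}\le\gamma$, and hence $k\delta/\gamma^2\le k\delta^{1/3}/\gamma$.

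\subsection{Related work}

The closest work is by Kapralov, Kochetkova and Wrzos-Kaminska \cite{KKW26}. They introduced the idea, which we follow, of obtaining spectral dot products from a polynomial in the random walk matrix that has small coefficients and no low-degree terms (see also \cite{WK26}). They also represent clusters by filtering a random sample. Their polynomial has the form $z^Tq(z)$, where $q$ comes from a Chebyshev approximation of $(1-\varepsilon z)^{-T}$. Its coefficient bound puts a factor $n^{O(\delta\log(1/\varepsilon))}$ in the running time, and the construction assumes that $\varepsilon$ is not too small in terms of $n$. Their result therefore does not give the theorem of \cite{SP23}. We replace the Chebyshev analysis by a count of coin tosses (Lemma~\ref{lem:poly}), which gives $n^{O(\delta)}$ with no lower bound on $\varepsilon$. On the other hand, \cite{KKW26} achieves a much better dependence on $k$, which we do not attempt.

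Shen, Zhu, Peng and Huang \cite{SZPH26} trade query time for memory in the oracles of \cite{GKLMS21,SP23}, by modifying the dot product oracle of \cite{GKLMS21}. Chiplunkar et al.\ \cite{CKKMP18} showed that $n^{1/2+\Omega(\varepsilon)}$ queries are needed to tell one cluster from two.

Our tools are known individually, and we prove them in the forms we need. The eigenvalue bounds in Lemma~\ref{lem:spec} are standard \cite{CKKMP18,GKLMS21}, and its last inequality is a version of the structure theorem for well-clustered graphs \cite{PSZ15,MS22}. Collision counting goes back to \cite{GR00,BFRSW13}, and comparing vertices by $\ell_2$ distance to \cite{CPS15}. The binomial tail is the usual amplification polynomial of complexity theory \cite{BNRW07,DGJSV10}. Sharpening an approximate spectral projection with a polynomial is familiar in numerical linear algebra \cite{FMMS16}. Our contribution is to apply the amplification polynomial to a suitably high power of the walk, where the most naive estimates are enough to prove the whole theorem.

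\section{Preliminaries}

Let $A$ be the adjacency matrix of $G$ and let $L=I-A/d$, so that
\[
v^TLv=\frac1d\sum_{\{x,y\}\in E}(v(x)-v(y))^2 .
\]
Fix orthonormal eigenvectors $u_1,\dots,u_n$ of $L$ with eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le2$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\one_x,\one_C$ for indicator vectors. All walks are lazy: a step stays in place with probability $1/2$ and otherwise moves to a uniform neighbor. With $M=I-L/2$, the endpoint of an $r$-step walk from $x$ has distribution $M^r\one_x$.

\begin{defn}[Spectral and ideal embeddings]
Consider the two orthogonal projections of rank $k$
\[
P=\sum_{i=1}^k u_iu_i^T,\qquad \Pi=\sum_{i=1}^k\frac{\one_{C_i}\one_{C_i}^T}{|C_i|}.
\]
The \emph{spectral embedding} of $x$ is $f_x=P\one_x$, and its \emph{ideal embedding} is $g_x=\Pi\one_x$.
\end{defn}

Thus $\langle f_x,f_y\rangle=\sum_{i\le k}u_i(x)u_i(y)$, as for the usual embedding in $\mathbb R^k$, and $g_x$ is the uniform distribution on the cluster of $x$. The one result we quote is Cheeger's inequality, applied to an induced subgraph that is padded with loops to be $d$-regular.

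\begin{lemma}[Cheeger's inequality; see \cite{Chu97}]\label{lem:cheeger}
If $\phi_{\rm in}(C)\ge\varphi$ and $\sum_{x\in C}v(x)=0$, then
\[
\frac1d\sum_{\{x,y\}\in E,\ x,y\in C}(v(x)-v(y))^2\ge\frac{\varphi^2}{2}\sum_{x\in C}v(x)^2.
\]
\end{lemma}

\section{Spectral clustering oracle}

\subsection{Our techniques}

A trace computation shows that $P$ is close to $\Pi$, so $f_x$ is close to $g_x$ for most $x$. For two such vertices, the distance $\|f_x-f_y\|$ reveals whether they share a cluster. Once we can estimate $\langle f_x,f_y\rangle$, it is therefore enough to keep one vertex from each cluster.

Collisions between walks of length $j\ell$ from $x$ and from $y$ estimate $\sum_i z_i^j\,u_i(x)u_i(y)$, where the $z_i$ are the eigenvalues of $M^{2\ell}$. This is efficient when $j\ell$ exceeds the mixing time of a cluster, about $\log n/\varphi^2$. The difficulty is that by then the first $k$ weights $z_i^j$, which ought to be $1$, may have dropped to $n^{-\Theta(\delta)}$.

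We cut the mixing time into $t\approx\delta\log n$ blocks of length $\ell$. One block is short enough that $z_1,\dots,z_k\ge7/8$, while the other $z_i$ are small. Think of $z_i$ as the bias of a coin. A majority vote among $2t$ tosses pushes the first $k$ biases towards $1$ and the others towards $0$. So we combine the walk lengths using the integer coefficients $c_j$ of
\begin{equation}\label{eq:poly}
p_t(z)=\sum_{h=t}^{2t}\binom{2t}{h}z^h(1-z)^{2t-h}=\sum_{j=t}^{2t}c_jz^j .
\end{equation}
Since $z^t$ divides $p_t$, only long walks are used. Since the degree is just $2t$, the trivial bound $2^{O(t)}$ on the coefficients is already $n^{O(\delta)}$.

\subsection{The clustering oracle}\label{sec:alg}

The oracle uses a radius $\rho$, a norm bound $b$, a sample size $s$ and a repetition count $m$:
\[
\rho=\sqrt{\frac{\gamma k}{18n}},\qquad b=\sqrt{\frac{3k}{\gamma n}},\qquad
s=\Big\lceil\frac{8k\ln k}{\gamma}\Big\rceil,\qquad m=\big\lceil\log_2(300k(s+n))\big\rceil .
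\]
The number of blocks, the block length and the number of walks are
\[
t=\Big\lceil64\,\delta\ln n+\log_2\frac{108}{\gamma^2}\Big\rceil,\qquad
\ell=\Big\lceil\frac{2}{\varphi^2}\Big(3+\frac{\ln n}{t}\Big)\Big\rceil,\qquad
R=\Big\lceil\frac{24\cdot324^t}{b}\Big\rceil .
\]
Algorithm~\ref{alg:dot} estimates $\langle f_x,f_y\rangle$. All its walks are independent, also when $x=y$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Dot}$(x,y)$}\label{alg:dot}
\For{each of $2m$ trials}{
 \For{$j=t,\dots,2t$}{
  Run $R$ walks from $x$ and $R$ walks from $y$, each of length $j\ell$\;
  Let $Z_j$ be the fraction of the $R^2$ pairs (walk from $x$, walk from $y$) that end at the same vertex\;
 }
 Record $Z=\sum_{j=t}^{2t}c_jZ_j$, with $c_j$ as in \eqref{eq:poly}\;
}
\Return the $m$-th smallest recorded value\;
\end{algorithm}
\medskip

The test \textsc{SameCluster}$(x,y)$ makes three calls to \textsc{Dot}, and accepts if and only if
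\[
\textsc{Dot}(x,x)+\textsc{Dot}(y,y)-2\,\textsc{Dot}(x,y)\le10\rho^2 .
\]
The preprocessing phase is Algorithm~\ref{alg:construct}, and the query phase is Algorithm~\ref{alg:which}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{ConstructOracle}$(G,k,\varphi,\varepsilon,\gamma)$}\label{alg:construct}
Let $S$ be an empty list\;
\For{each of $s$ independent uniform vertices $x$}{
 Append $x$ to $S$ if $|S|<k$ and \textsc{SameCluster}$(x,y)$ rejects for every $y\in S$\;
}
\Return $S=(y_1,\dots,y_{|S|})$\;
\end{algorithm}
\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{WhichCluster}$(G,x)$}\label{alg:which}
\Return the first $i$ for which \textsc{SameCluster}$(x,y_i)$ accepts, or $1$ if there is none\;
\end{algorithm}
\medskip

As in \cite{SP23}, a query tosses its own coins, and the sets $U_i$ record one answer for each vertex.

\section{Analysis of the oracle}

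The hypotheses of Theorem~\ref{thm:main} are in force throughout this section. In particular, $\varepsilon\le\delta\le10^{-5}$.

\subsection{Key properties}

We first locate the spectrum of $L$ and compare the two embeddings.

\begin{lemma}\label{lem:spec}
We have $\lambda_i\le2\varepsilon$ for $i\le k$, and $\lambda_i\ge\varphi^2/2$ for $i>k$. Moreover,
\[
\sum_{x\in V}\|f_x-g_x\|^2\le4k\delta .
\]
\end{lemma}

\begin{proof}
If $v$ takes a constant value $a_i$ on each $C_i$, then $(a_i-a_j)^2\le2a_i^2+2a_j^2$ gives
\[
v^TLv\le\frac2d\sum_i a_i^2\,|E(C_i,V\setminus C_i)|\le2\varepsilon\|v\|^2 .
\]
If $v$ sums to zero on each $C_i$, then dropping the edges between clusters and applying Lemma~\ref{lem:cheeger} gives $v^TLv\ge\frac{\varphi^2}{2}\|v\|^2$. These two spaces of vectors have dimensions $k$ and $n-k$, so the min-max principle yields the eigenvalue bounds. Hence $I-P\preceq\frac{2}{\varphi^2}L$. As $P$ and $\Pi$ are orthogonal projections of rank $k$,
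\begin{align*}
\sum_x\|f_x-g_x\|^2=\|P-\Pi\|_F^2&=2k-2\,\tr(\Pi P)=2\,\tr(\Pi(I-P))\\
&\le\frac4{\varphi^2}\tr(\Pi L)=\frac4{\varphi^2}\sum_{i=1}^k\phi_{\rm out}(C_i,V)\le4k\delta.\qedhere
\end{align*}
\end{proof}

\begin{defn}[Good and bad vertices]
A vertex $x$ is \emph{good} if $\|f_x-g_x\|\le\rho$, and \emph{bad} otherwise.
\end{defn}

By Lemma~\ref{lem:spec}, the set $B$ of bad vertices satisfies
\begin{equation}\label{eq:bad}
|B|\le\frac{4k\delta}{\rho^2}=\frac{72\delta n}{\gamma}.
\end{equation}
For $x\in C_i$ we have $\|g_x\|^2=1/|C_i|\le\frac{k}{\gamma n}$. So every good vertex satisfies
\begin{equation}\label{eq:norm}
\|f_x\|^2+\frac1n\le2\|g_x\|^2+2\rho^2+\frac1n\le\Big(2+\frac19+\frac12\Big)\frac{k}{\gamma n}\le b^2 .
\end{equation}

The next lemma is all we need to know about the polynomial \eqref{eq:poly}.

\begin{lemma}\label{lem:poly}
For every integer $t\ge1$ and every $z\in[0,1]$,
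\[
0\le p_t(z)\le(4z)^t,\qquad 0\le1-p_t(z)\le(4(1-z))^t,\qquad \sum_j|c_j|\le9^t .
\]
\end{lemma}

\begin{proof}
Toss $2t$ independent coins, each showing heads with probability $z$. Then $p_t(z)$ is the probability of at least $t$ heads. There are $4^t$ outcomes. Each outcome with at least $t$ heads has probability at most $z^t$, and each other outcome has probability at most $(1-z)^t$. Finally, expanding \eqref{eq:poly} gives $\sum_j|c_j|\le\sum_h\binom{2t}{h}2^{2t-h}\le3^{2t}$.
\end{proof}

We also need the usual second moment bound for collisions.

\begin{lemma}\label{lem:coll}
Let $\mu,\nu$ be distributions on $V$ with $\|\mu\|,\|\nu\|\le b$, and let $R\ge1/b$. Draw $X_1,\dots,X_R\sim\mu$ and $Y_1,\dots,Y_R\sim\nu$, all independently. The fraction of pairs $(i,j)\in[R]^2$ with $X_i=Y_j$ has mean $\langle\mu,\nu\rangle$ and variance at most $3b^3/R$.
\end{lemma}

\begin{proof}
Each of the $R^2$ events $X_i=Y_j$ has probability $\langle\mu,\nu\rangle\le b^2$. Two of these events are independent unless they share a sample. At most $2R^3$ ordered pairs of events share exactly one sample. For such a pair, both events occur with probability $\sum_w\mu(w)\nu(w)^2$ or $\sum_w\mu(w)^2\nu(w)$. Each sum is at most $b^3$, since all entries of $\mu$ and $\nu$ are at most $b$. The variance is thus at most $(R^2b^2+2R^3b^3)/R^4\le3b^3/R$.
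\end{proof}

Together these lemmas show that \textsc{Dot} is accurate on good vertices.

\begin{lemma}\label{lem:dot}
If $x$ and $y$ are good (possibly equal), then $|\textsc{Dot}(x,y)-\langle f_x,f_y\rangle|\le\rho^2$ with probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
Let $z_i=(1-\lambda_i/2)^{2\ell}\in[0,1]$, so that for all vertices $v,w$,
\begin{equation}\label{eq:walk}
\langle M^{j\ell}\one_v,M^{j\ell}\one_w\rangle=\sum_{i=1}^n z_i^j\,u_i(v)u_i(w).
\end{equation}
Lemma~\ref{lem:spec} and the choice of $\ell$ and $t$ give
\begin{align*}
1-z_i&\le2\varepsilon\ell\le12\delta+\frac{4\delta\ln n}{t}+2\varepsilon\le14\delta+\frac1{16}\le\frac18&&(i\le k),\\
z_i&\le e^{-\varphi^2\ell/2}\le e^{-3}n^{-1/t}\le\frac18\,n^{-1/t}&&(i>k).
\end{align*}
By Lemma~\ref{lem:poly}, $|1-p_t(z_i)|\le2^{-t}$ for $i\le k$, and $|p_t(z_i)|\le2^{-t}/n$ for $i>k$.

\emph{Mean.} By \eqref{eq:walk}, the value $Z$ of one trial has $\E Z=\sum_ip_t(z_i)u_i(x)u_i(y)$. Recall that $\sum_{i\le k}u_i(x)^2=\|f_x\|^2$ and $\sum_{i\le n}u_i(x)^2=1$. Applying Cauchy--Schwarz to the ranges $i\le k$ and $i>k$ separately, and then \eqref{eq:norm}, we get
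\[
|\E Z-\langle f_x,f_y\rangle|\le2^{-t}\Big(\|f_x\|\,\|f_y\|+\frac1n\Big)\le2^{-t}b^2 .
\]

\emph{Variance.} For $j\ge t$ and $i>k$ we have $z_i^j\le1/n$. So \eqref{eq:walk} and \eqref{eq:norm} give $\|M^{j\ell}\one_x\|^2\le\|f_x\|^2+1/n\le b^2$, and likewise for $y$. The $Z_j$ are independent, so Lemmas~\ref{lem:poly} and~\ref{lem:coll} give
\[
\Var Z=\sum_jc_j^2\,\Var Z_j\le81^t\cdot\frac{3b^3}{R}\le\frac18\,(2^{-t}b^2)^2 .
\]

\emph{Median.} Since $2^t\ge108/\gamma^2$, we have $2\cdot2^{-t}b^2\le\rho^2$. By Chebyshev's inequality, a trial misses $\langle f_x,f_y\rangle$ by more than $\rho^2$ with some probability $q\le1/8$. The output can miss by that much only if at least $m$ of the $2m$ trials do. By Lemma~\ref{lem:poly} again, this has probability $p_m(q)\le2^{-m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $x$ and $y$ be good. If they share a cluster, then $g_x=g_y$, so $\|f_x-f_y\|\le2\rho$. If they lie in different clusters $C_i$ and $C_j$, then
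\[
\|g_x-g_y\|^2=\frac1{|C_i|}+\frac1{|C_j|}\ge\frac{2\gamma k}{n}=(6\rho)^2,
\]
so $\|f_x-f_y\|\ge4\rho$. By Lemma~\ref{lem:dot}, with probability at least $1-3\cdot2^{-m}$ the quantity computed by \textsc{SameCluster}$(x,y)$ is within $4\rho^2$ of $\|f_x-f_y\|^2$. It is then at most $8\rho^2$ in the first case and at least $12\rho^2$ in the second, so the test answers correctly.

Now run the preprocessing and query every vertex. Each of the following events has probability at most $0.01$.
\begin{enumerate}
\item Some sampled vertex is bad. By \eqref{eq:bad} and $s\le9k\ln k/\gamma$, the probability is at most $648\,\delta k\ln k/\gamma^2\le648\cdot10^{-5}$.
\item Some cluster contains no sampled vertex. The probability is at most $ke^{-s\gamma/k}\le k^{-7}$.
\item Some call to \textsc{SameCluster} on two good vertices answers incorrectly. There are at most $k(s+n)$ calls, each with fresh coins, so the probability is at most $3k(s+n)2^{-m}$.
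\end{enumerate}
With probability at least $0.97$, none of them occurs. Then $S$ consists exactly of the first sampled vertex of each cluster. Define $\pi$ by $y_{\pi(i)}\in C_i$. Every good vertex of $C_i$ receives the answer $\pi(i)$. Hence $U_{\pi(i)}\triangle C_i\subseteq B$ for all $i$, and \eqref{eq:bad} together with $n\le k|C_i|/\gamma$ gives
\[
|U_{\pi(i)}\triangle C_i|\le\frac{72k\delta}{\gamma^2}\,|C_i| .
\]

\textbf{Running time.} We have $t,m=O(\log(n/\gamma))$, and $2^t=O(n^{64\delta}/\gamma^2)$. As $1/b\le\sqrt n$, it follows that $R\le n^{1/2+O(\delta)}\poly(1/\gamma)$. A call to \textsc{Dot} runs $4m(t+1)R$ walks, each of length at most $2t\ell=O((t+\log n)/\varphi^2)$. Each $Z_j$ is found in $O(R\log R)$ time by sorting the two lists of endpoints and summing the products of multiplicities. The $c_j$ are integers of $O(t)$ bits, found in $\poly(t)$ time by expanding \eqref{eq:poly}. Preprocessing makes at most $3ks$ calls to \textsc{Dot}, and a query makes at most $3k$. Both therefore take $n^{1/2+O(\delta)}\poly(\frac{k\log n}{\gamma\varphi})$ time.

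\textbf{Space.} Only the current position of a walk is kept, so a call to \textsc{Dot} uses $O(R+t+m)$ words. The next call reuses them. Between calls the oracle keeps only its parameters and the list $S$ of at most $k$ vertices. Both phases therefore use $n^{1/2+O(\delta)}\poly(\frac{k\log n}{\gamma})$ space.
\end{proof}

\section{Conclusion}

We have proved the theorem of Shen and Peng, with a weaker gap assumption and a smaller error, from Cheeger's inequality and four short lemmas. One trace inequality replaces the geometry of cluster centers. One binomial tail replaces both the Gram matrix inversion of \cite{GKLMS21} and the Chebyshev approximation of \cite{KKW26}. Our dot product estimate is guaranteed only for good vertices, whereas that of \cite{GKLMS21} covers all pairs, but good vertices are all that the clustering theorem needs. The constants were chosen to be easy to check, and we have not evaluated the oracle experimentally.

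\end{document}
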